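\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\qpb}{\overline{\QQ}_p}
\newcommand{\zpb}{\overline{\ZZ}_p}
\newcommand{\fqb}{\overline{\FF}_q}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\sgn}{sgn}

\title{On Katz's automorphy question for Kloosterman sums over $\FF_q[t]$}
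\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kloosterman sums, Hecke eigenvalues, Congruences mod $p$,
Function fields, Irreducible polynomials}

\begin{document}

\begin{abstract}
Let $\FF_q$ be a finite field of characteristic $p$, and let $a,b\in\FF_q[t]$
be non-zero. Each prime $P$ of $\FF_q[t]$ gives a Kloosterman sum $S(a,b;P)$.
Over $\ZZ$, Katz asked whether such sums are the Hecke eigenvalues of an
automorphic form. We prove that over $\FF_q[t]$ they are not, for every $q$ and
for automorphic representations of any $\GL_n$. The obstruction is already
visible modulo $(\zeta_p-1)^3$ when $p$ is odd, and modulo $16$ when $p=2$. For
odd $p$, we also determine all the $p$-adic limit points of the $S(a,b;P)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $a$ be a non-zero integer. By Weil's bound, the normalized Kloosterman sums
$p^{-1/2}S(a,1;p)$ lie in $[-2,2]$, as the Hecke eigenvalues of a cusp form
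should. Katz asked whether the degree $2$ Euler product formed with these sums
is the $L$-function of a Maass form (\cite{Katz80} Chapter 1; this is Problem
III in \cite{Xi}).

The answer is expected to be no. For $a=1$, Booker \cite{Booker} showed
numerically that such a form would need a large level or a large Laplace
eigenvalue. Xi \cite{Xi} proved that the Hecke eigenvalues of a given Maass
newform differ from the normalized sums at infinitely many squarefree moduli
with at most $100$ prime factors (see also \cite{LiZhong}). As Kloosterman sums
are not multiplicative in the modulus, this does not answer the question.

\subsection{}

Now let $\FF_q$ be a finite field of characteristic $p$. Write $A=\FF_q[t]$ and
$k=\FF_q(t)$. A \emph{prime} is a monic irreducible element of $A$. Fix a
primitive $p$th root of unity $\zeta\in\CC$. For $f=\sum f_it^i$ in
$\FF_q((1/t))$, set $e(f)=\zeta^{\Tr_{\FF_q/\FF_p}(f_{-1})}$. Fix non-zero
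$a,b\in A$. The Kloosterman sum attached to a prime $P\nmid ab$ is
\begin{equation*}
S(a,b;P)=\sum_{x\in(A/P)^\times}e\Big(\frac{ax+b\overline{x}}{P}\Big),
\qquad x\overline{x}\equiv1 \bmod P
\end{equation*}
(see for instance \cite{Bagshaw}). If $\Pi$ is an irreducible automorphic
representation of $\GL_n(\Ad_k)$ which is unramified at $P$, we write
$\lambda_\Pi(P)$ for the trace of its Satake parameter at $P$.

\begin{ques}
\label{Q}
Are there an integer $n\geqslant1$, an automorphic representation $\Pi$ of
$\GL_n(\Ad_k)$ and a $c\in\CC^\times$ such that $S(a,b;P)=c\,\lambda_\Pi(P)$
for all but finitely many $P$?
\end{ques}

Katz's question corresponds to $n=2$ and $c=\pm1$. The normalization of the
sums does not matter, since $\Pi$ may be twisted by any power of $|\det|$.

Chai and Li \cite{ChaiLi} proved automorphy for a different family, namely the
sums of $\zeta^{\Tr(x+r/x)}$ over $x\in(A/P)^\times$, for a fixed non-constant
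$r$ (see also \cite{FLLX}). Those sums are the traces of Frobenius on a single
sheaf. The sums $S(a,b;P)$ are instead built, as over $\ZZ$, from one additive
character of the completion at infinity. The difference is the factor
$P'(\theta)^{-2}$ in \eqref{dict} below.

\subsection{}

Fix a field isomorphism $\iota:\CC\to\qpb$. Set $\cc=(\zeta-1)^3$ if $p$ is odd
and $\cc=16$ if $p=2$. Two complex numbers are said to be congruent mod $\cc$
if $\iota$ maps their difference into $\iota(\cc)\zpb$. Our main result is the
following (see Paragraph \ref{end}).

\begin{theo}
\label{MAIN}
Let $\Pi$ be an automorphic representation of $\GL_n(\Ad_k)$ for some
$n\geqslant1$, and let $c\in\CC^\times$. There are infinitely many primes $P$
such that
\begin{equation*}
S(a,b;P)\not\equiv c\,\lambda_\Pi(P) \bmod \cc .
\end{equation*}
In particular, the answer to Question \ref{Q} is no, for every $q$.
\end{theo}

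The modulus cannot be lowered. Indeed, for almost all $P$, the sum $S(a,b;P)$
is congruent to $-1$ mod $(\zeta-1)^2$ if $p$ is odd, and mod $8$ if $p=2$ and
$ab$ is a square (see Lemma \ref{cong}).

For odd $p$ we prove more. Given a finite extension $\FF$ of $\FF_q$ and
$y\in\FF^\times$, write
\begin{equation*}
\Kl_\FF(y)=\sum_{x\in\FF^\times}\zeta^{\Tr_{\FF/\FF_p}(x+y/x)} .
\end{equation*}

\begin{theo}
\label{DENSE}
Assume that $p$ is odd. Let $L$ be a finite Galois extension of $k$ and let
$K\geqslant1$. Let $\FF$ be a finite extension of $\FF_q$ whose cardinality is
divisible by $p^K$, and let $y\in\FF^\times$. There are infinitely many primes
$P$, completely split in $L$, such that
\begin{equation*}
S(a,b;P)\equiv\Kl_\FF(y) \bmod p^K .
\end{equation*}
\end{theo}

Thus the horizontal family of the $S(a,b;P)$ has the same $p$-adic limit points
as the vertical family of all the $\Kl_\FF(y)$.

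Our results concern $\FF_q[t]$ only, and Katz's question over $\ZZ$ remains
open. Moreover, the primes we construct have density zero. We prove nothing
about the signs or the equidistribution of the $S(a,b;P)$.

\subsection{}

The proof has a $p$-adic part and a geometric part. The $p$-adic part (Section
\ref{SEC2}) shows that Hecke eigenvalues are rigid mod $\cc$. This rests on
Abe's theorem \cite{Abe}.

\begin{prop}
\label{rigid}
Let $\Pi$ and $c$ be as in Theorem \ref{MAIN}. There is a finite Galois
extension $L$ of $k$ such that, as $P$ runs over the primes completely split in
$L$, one of the following holds:
\begin{enumerate}
\item the absolute value of $\iota(c\,\lambda_\Pi(P))$ tends to infinity,
\item all but finitely many of the $c\,\lambda_\Pi(P)$ are congruent to each
other mod $\cc$.
\end{enumerate}
\end{prop}

On the side of Kloosterman sums, set $r=ab$. For $g\in A$, the coefficient of
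$t^{-1}$ in $g/P$ is the sum of $g(\theta)/P'(\theta)$ over the roots $\theta$
of $P$. Hence, for any such root,
\begin{equation}
\label{dict}
S(a,b;P)=\Kl_{\FF_q(\theta)}\big(r(\theta)/P'(\theta)^2\big).
\end{equation}
We will see that congruences for this sum are governed by the first few
coefficients of
\begin{equation*}
R_P(T)=\prod_{P(\theta)=0}\Big(1-\frac{r(\theta)}{P'(\theta)^2}\,T\Big)
\in1+T\FF_q[T].
\end{equation*}

\subsection{}
\label{cases}

The geometric part (Sections \ref{SEC3} and \ref{SEC4}) shows that these
coefficients can be prescribed. Define an integer $N$ and a subgroup $U$ of
$(\FF_q[T]/T^{N+1})^\times$ as follows:
\begin{itemize}
\item[(a)] if $p$ is odd, $N\geqslant1$ is arbitrary and $U$ consists of all
classes with constant term $1$,
\item[(b)] if $p=2$ and $r$ is not a square, $N=1$ and $U=1+\FF_qT$,
\item[(c)] if $p=2$ and $r$ is a square, $N=2$ and $U=1+\FF_qT^2$.
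\end{itemize}

\begin{theo}
\label{CHEB}
Let $L$ be a finite Galois extension of $k$ and let $R\in U$. There are
infinitely many primes $P$, completely split in $L$, such that
$R_P\equiv R \bmod T^{N+1}$.
\end{theo}

\subsection{}

Let us outline the proof of Theorem \ref{CHEB}. We look for $P$ of the form
$Q\circ F$, where $Q$ is the minimal polynomial of an element $\alpha$ of large
degree $m$, and $F\in A$ has degree $O(\log^2m)$. Whether $P$ is irreducible
and split in $L$ is a Chebotarev condition on $\alpha$. This condition lives
over the large field $\FF_{q^m}$, which is why the size of $q$ plays no role.

The difficulty is that $P'(\theta)=Q'(\alpha)F'(\theta)$ involves
$Q'(\alpha)$, which we cannot prescribe. We therefore use a family of
polynomials $F_{v_1,v_2}$ with a common derivative, indexed by two of their
critical values. It has three properties.
\begin{enumerate}
\item The class of $R_{Q\circ F}$ is the product of a function of $v_1$ and a
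function of $v_2$. So is the sign of the permutation of the roots of $F-\alpha$
by Frobenius.
\item These two functions of $v_1$ are jointly equidistributed, whatever the
value of $Q'(\alpha)$ outside $\FF_{q^2}$.
\item For a suitable $\alpha$, the Chebotarev condition, once corrected for the
sign, correlates with no product of a function of $v_1$ and a function of
$v_2$.
\end{enumerate}
Since (3) holds for \emph{all} such products, it applies to those which depend
on $Q'(\alpha)$.

Several ideas come from earlier work. Hall \cite{Hall} and Pollack
\cite{Pollack} used substitutions to construct primes over a fixed finite
field. That the M\"obius function behaves like a character on polynomials with
a fixed derivative is due to Conrad, Conrad and Gross \cite{CCG}, following
Swan \cite{Swan}, and is central in the work of Sawin and Shusterman \cite{SS}.
To prove (3) we use the four-cycle criterion for quasi-randomness \cite{CGW}.

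\section{$p$-adic considerations}
\label{SEC2}

In this section, $\FF$ is a finite extension of $\FF_q$ and $y\in\FF^\times$.
We write
\begin{equation*}
R_y(T)=\Nm_{\FF/\FF_q}(1-yT),
\qquad
\Nm_{\FF/\FF_p}(1-yT)=1-s_1(y)T+s_2(y)T^2-\cdots .
\end{equation*}
The second polynomial is the norm of the first from $\FF_q$ to $\FF_p$. In the
situation of \eqref{dict}, we have $R_y=R_P$.

\subsection{}

The following congruences are known.

\begin{lemm}
\label{cong}
Assume that $\FF$ has at least $16$ elements.
\begin{enumerate}
\item If $p$ is odd, then
$\Kl_\FF(y)\equiv-1-(\zeta-1)^2s_1(y) \bmod (\zeta-1)^3$.
\item If $p=2$, then $\Kl_\FF(y)\equiv-1+12s_1(y)+8s_2(y) \bmod 16$, where
$s_1(y)$ and $s_2(y)$ are lifted to $\{0,1\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Assertion 2 is \cite{GMM} Theorem 1.2. For Assertion 1, set $\varpi=\zeta-1$.
Mod $\varpi^3$, we have $\zeta^j\equiv1+j\varpi+\binom j2\varpi^2$, and each
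term depends only on $j$ mod $p$. Set $j(x)=\Tr_{\FF/\FF_p}(x+y/x)$. The sum of
$x^i$ over $\FF^\times$ is $-1$ if $|\FF|-1$ divides $i$, and $0$ otherwise.
Expanding the traces, we get $\sum j(x)=0$ and $\sum j(x)^2=-2s_1(y)$ in
$\FF_p$. The result follows, since $\varpi^3$ divides $|\FF|$.
\end{proof}

\subsection{}

The next lemma is needed only for Theorem \ref{DENSE}.

\begin{lemm}
\label{cont}
Assume that $p$ is odd and let $K\geqslant1$. There is an $N\geqslant1$ such
that, for all pairs $(\FF,y)$ with $p^K$ dividing $|\FF|$, the class of
$\Kl_\FF(y)$ mod $p^K$ depends only on $R_y$ mod $T^{N+1}$.
\end{lemm}

\begin{proof}
We have $\Kl_\FF(y)=-u-|\FF|/u$ for a $p$-adic unit $u$. By Dwork's formula
(\cite{Dwork}, or \cite{AS} Theorem 1.3), there is a power series
$\mathcal F\in1+(\zeta-1)z\ZZ_p[\zeta][[z]]$, independent of $(\FF,y)$ and with
coefficients tending to $0$, such that
\begin{equation*}
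u=\prod_{0\leqslant i<[\FF:\FF_p]}\mathcal F(\hat y^{p^i}),
\end{equation*}
where $\hat y$ is the Teichm\"uller lift of $y$. Mod $p^K$, the series
$\mathcal F$ is congruent to a finite product $\prod_j(1-\xi_jz)$ with
$|\xi_j|<1$. Thus $u\equiv\prod_j\hat R(\xi_j)$, where
$\hat R(T)=\prod_i(1-\hat y^{p^i}T)\in\ZZ_p[T]$. It is therefore enough to show
that any given coefficient of $\hat R$ is determined mod $p^K$ by $\hat R$ mod
$(p,T^{N+1})$, when $N$ is large.

Write $\log\hat R=-\sum\sigma_nT^n/n$. The class of $\hat R$ mod $(p,T^{N+1})$
determines $\sigma_n/n$ mod $p\ZZ_p$ for $n\leqslant N$. As
$\sigma_{np}=\sigma_n$, it determines $\sigma_n$ mod $p^{i+1}$ whenever
$np^i\leqslant N$. Each coefficient of $\hat R$ is a fixed polynomial in the
$\sigma_n\in\ZZ_p$ with rational coefficients, and the lemma follows.
\end{proof}

\subsection{}

We now prove Proposition \ref{rigid}. We use the following results.
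\begin{enumerate}
\item Outside a finite set of places, the Satake parameters of $\Pi$ are the
unions of those of finitely many cuspidal representations \cite{Langlands}.
Each of these is the twist, by a character $\gamma^{\deg}$, of a cuspidal
representation with central character of finite order.
\item For a cuspidal representation with central character of finite order,
there is an overconvergent $F$-isocrystal with coefficients in $\qpb$, on a
dense open subset of the projective line, whose Frobenius eigenvalues at the
closed points are the images of the Satake parameters under $\iota$
(\cite{Abe} Theorem 4.2.2).
\item On a smaller dense open subset $Y$, the underlying convergent
$F$-isocrystal has a filtration with isoclinic quotients. After a constant
twist, each quotient is unit-root, and so corresponds to a continuous $p$-adic
representation of $\pi_1(Y)$, compatibly with Frobenius elements
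(\cite{Katz79,Crew}; see \cite{Kedlaya} Sections 3 and 4).
\end{enumerate}
Consequently, for almost all $P$, we have
\begin{equation*}
\iota(\lambda_\Pi(P))=\sum_{j=1}^{s}\gamma_j^{\deg P}\,\Tr\sigma_j(\Fr_P),
\end{equation*}
where $\gamma_j\in\qpb^\times$ and the $\sigma_j$ are non-zero continuous
representations of $\pi_1(Y)$, for some $Y$. If $\gamma$ is a $p$-adic unit,
then $\gamma^{\deg}$ is a continuous character of $\pi_1(Y)$. By grouping
terms, we may thus assume that $|\gamma_1|>|\gamma_j|$ for $j>1$, and that
$\gamma_1=1$ if $|\gamma_1|=1$.

Let $n_1\geqslant1$ be the dimension of $\sigma_1$. Choose $\varepsilon>0$ with
$\varepsilon<|n_1|$ and $|\iota(c)|\varepsilon\leqslant|\iota(\cc)|$, all
absolute values being $p$-adic. By continuity, there is a finite Galois
extension $L$ of $k$ such that $|\Tr\sigma_1(\Fr_P)-n_1|\leqslant\varepsilon$
for almost all $P$ completely split in $L$. If $|\gamma_1|>1$, the first
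alternative of the proposition holds. If $|\gamma_1|<1$, the
$c\,\lambda_\Pi(P)$ are eventually congruent to $0$. If $\gamma_1=1$, they are
eventually congruent to $cn_1$. This proves the proposition.

\section{Geometric considerations}
\label{SEC3}

In this section and the next one, we fix $r$, $N$ and $L$ as in Theorem
\ref{CHEB}. Let $\FF_{q_0}$, with $q_0=q^{n_0}$, be the field of constants of
$L$. Set $G=\Gal(L/\FF_{q_0}(t))$, and let $C$ be the corresponding connected
$G$-cover of the projective $t$-line over $\fqb$. Fix a monic non-constant
$\ff\in A$ and an integer $e_0$ with the following properties: $L$ is
unramified outside $\ff$ and $\infty$, and the maximal abelian subextension of
$L/\FF_{q_0}(t)$ has conductor dividing $\ff\cdot\infty^{e_0}$. Fix also a
power $\kappa$ of $p$ with $\kappa\geqslant4(N+1)$.

The integer $m$ will be a power of $2n_0|G|$. \emph{All statements are made for
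$m$ large enough}, and implied constants are independent of $m$.

\subsection{}
\label{family}

We first construct our family of polynomials. Choose a prime number $\delta$
between $\log^2m$ and $2\log^2m$. It does not divide $m$. Choose primes $M_1$
and $M_2$ of $A$, of degrees $\delta_1=\delta$ and $\delta_2=\delta+1$, with
roots $\beta_1$ and $\beta_2$. The ring $A/M_1M_2$ is perfect, so there is a
monic $g\in A$ of degree $2\delta+1$ such that $M_1M_2$ divides
\begin{equation*}
M=t+g^p .
\end{equation*}
Since $M'=1$, the polynomial $M$ is squarefree. Write $M=M_1M_2M_3$. Set
$d_1=\kappa\deg(M\ff)$, choose a prime number $\ell$ with
$d_1+\kappa<\ell\leqslant2(d_1+\kappa)$, and set
\begin{equation*}
d=\kappa\ell=O(\log^2m).
\end{equation*}

For $v=(v_1,v_2)\in\FF_{q^{\delta_1}}\times\FF_{q^{\delta_2}}$, let $H_v\in A$
be the unique polynomial such that
\begin{equation*}
\deg(H_v-t^\ell)<\deg(M\ff),\qquad
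H_v\equiv t \bmod M_3\ff,\qquad
H_v(\beta_i)^\kappa=v_i\quad(i=1,2).
\end{equation*}
Set $h(s)=s^2$ if $p$ is odd and $h(s)=s^2+s^3$ if $p=2$, and define
\begin{equation*}
F_v=H_v^\kappa+h(M).
\end{equation*}
This polynomial has the following properties:
\begin{itemize}
\item it is monic of degree $d$, and $\deg(F_v-t^d)\leqslant d_1$,
\item its derivative is $2M$ if $p$ is odd, and $M^2$ if $p=2$,
\item its finite critical points are the roots of $M$, and each has
ramification index $2$,
\item its class mod $M_3\ff$ does not depend on $v$.
\end{itemize}

Let $\Sigma$ be the set of values of $F_v$ at the roots of $M_3\ff$. It is
independent of $v$. Let $V_i$ be the set of elements of degree $\delta_i$ over
$\FF_q$ which are not in $\Sigma$. We have
$|V_i|=q^{\delta_i}+O(q^{\delta/2})$. From now on, $v$ belongs to
$V=V_1\times V_2$. The finite critical values of $F_v$ are then the conjugates
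of $v_1$, the conjugates of $v_2$, and the $\beta^\kappa$ with $M_3(\beta)=0$.
In particular, \emph{distinct critical points have distinct critical values}.

\subsection{}

We view $F_v$ as a map from the $t$-line to the $u$-line.

\begin{lemm}
\label{sym}
The geometric monodromy group of $F_v$ is the symmetric group $\mathfrak S_d$.
\end{lemm}

\begin{proof}
Write $F=F_v$. The inertia group at $u=v_1$ is generated by a transposition,
also when $p=2$. A primitive group containing a transposition is the symmetric
group. It thus suffices to rule out a decomposition $F=F_1\circ F_2$ over
$\fqb$, where $F_1$ and $F_2$ are monic polynomials of degrees $b_1>1$ and
$b_2>1$.

A root of $F_1'$ would give a fibre of $F$ in which the critical points have
total multiplicity at least $2b_2\geqslant4$. There is no such fibre, so $F_1'$
is a non-zero constant. Hence $b_2>\deg F'>\kappa$. It follows that $\ell$
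divides $b_2$ and that $b_1$ is a power of $p$.

We work in an algebraic closure of $\fqb((1/t))$, with $|t|>1$. We claim that
\begin{equation}
\label{close}
F(t+x)=F(t)\ \text{ and }\ |x|<|t|\quad\Longrightarrow\quad|x|<|t|^{-\ell}.
\end{equation}
Indeed, $(t+x)^d-t^d$ has absolute value $|x|^\kappa|t|^{d-\kappa}$, and the
rest of $F(t+x)-F(t)$ has absolute value at most $|x||t|^{d_1-1}$. If $x\ne0$,
this gives
$|x|^{\kappa-1}\leqslant|t|^{d_1-1+\kappa-d}<|t|^{-\ell(\kappa-1)}$.

Set $y=F_2(t)$, and let $y'\neq y$ be a root of $F_1(Y)=F_1(y)$. Since $b_1$ is
a power of $p$, the ratio $y'/y$ is a unit which reduces to $1$. Let
$t_1,\dots,t_{b_2}$ be the roots of $F_2(X)=y'$. The $t_j/t$ reduce to the
roots of $X^{b_2}-1=(X^\ell-1)^{b_2/\ell}$. Thus $b_2/\ell$ of the $t_j$
satisfy $|t_j-t|<|t|$, and the others satisfy $|t_j-t|=|t|$. By \eqref{close},
\begin{equation*}
|y-y'|=\prod_j|t-t_j|<|t|^{-b_2}\,|t|^{b_2-b_2/\ell}<1 .
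\end{equation*}
Taking the product over $y'$ gives $|F_1'(y)|<1$. This is absurd, as $F_1'$ is
a non-zero constant.
\end{proof}

\subsection{}

Let $X$ be the geometric generic fibre of the composite map from $C$ to the
$u$-line. It is a free $G$-set with $d$ orbits. Its automorphism group is the
wreath product $W=G^d\rtimes\mathfrak S_d$, and the monodromy group of the
composite map over $\FF_{q^m}$ is a subgroup of $W$. Let $\sgn$ be the sign
character of $W$, and let $\nu:W\to G^{\rm ab}$ be the product of the $d$
coordinates. Set
\begin{equation*}
W^1=\ker(\nu),\qquad W^0=W^1\cap\ker(\sgn).
\end{equation*}

For $x,y\in X$ in distinct orbits, let $\tau(x,y)\in W^1$ be the element which
exchanges $\gamma x$ and $\gamma y$ for all $\gamma\in G$, and fixes the other
orbits pointwise. The group generated by these involutions contains
$\mathfrak S_d$ and all the elements $(\gamma,\gamma^{-1},1,\dots,1)$, so it is
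$W^1$. As $d\geqslant3$, the involutions are all conjugate in $W^1$. Hence
\begin{equation}
\label{derived}
[W^1,W^1]=W^0 .
\end{equation}

\begin{lemm}
\label{wreath}
For each $i\in\{1,2\}$, the inertia groups at $u=v_i$ generate $W^1$.
\end{lemm}

\begin{proof}
Let $\Gamma\subseteq W$ be the geometric monodromy group, and let $\Delta$ be
the normal subgroup generated by these inertia groups. Since
$v_i\notin\Sigma$, the cover $C$ is unramified at all the points of
$F_v^{-1}(v_i)$. Each inertia group is thus generated by some $\tau(x,y)$.

Call $x$ and $y$ \emph{neighbours} if they lie in distinct orbits and
$\tau(x,y)\in\Delta$. This defines a graph on $X$, stable under $G$ and
$\Gamma$. By Lemma \ref{sym}, each point has a neighbour in every orbit other
than its own. We note two properties.
\begin{enumerate}
\item Two points $x,z$ in distinct orbits with a common neighbour $y$ are
neighbours. Indeed, $\tau(x,z)$ is the conjugate of $\tau(x,y)$ by
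$\tau(y,z)$.
\item Two points $x,x'$ in the same orbit with a common neighbour $y$ have the
same neighbours. Indeed, let $z$ be a neighbour of $x'$. If $z\notin Gy$, then
by (1) it is a neighbour of $y$, and so of $x$. If $z\in Gy$, choose a
neighbour $y'$ of $x'$ in a third orbit. By the first case, $y'$ is a neighbour
of $x$, and we may argue with $y'$ in place of $y$.
\end{enumerate}
By induction on the length of a path, a point connected to $x$ either is a
neighbour of $x$, or lies in $Gx$ and has the same neighbours as $x$. So if the
graph is connected, $\Delta$ contains every $\tau(x,y)$, and we are done.

Suppose that the graph is not connected. The groups $G$ and $\Gamma$ both act
transitively on its set $X_0$ of components, and their actions commute. Hence
$X_0$ is a torsor under a non-trivial quotient $\overline G=G/G_1$. It defines
a connected $\overline G$-cover $C_0$ of the $u$-line. The map from
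$G_1\backslash X$ to $X_0\times(G\backslash X)$ is bijective, so the pull-back
of $C_0$ by $F_v$ is $C_1=C/G_1$. The genus of $C_1$ is bounded independently
of $m$.

A finite branch point of $C_0$ would give at least $d-2$ branch points of $C_1$
on the $t$-line, which is too many. Thus $C_0$ is \'etale over the affine line.
The map $C_1\to C_0$ is then ramified at $\delta$ points at least. By the
Riemann--Hurwitz formula, $C_0$ has genus $0$.

Every element of $\overline G\smallsetminus\{1\}$ therefore has a fixed point
on $C_0$, which must lie in the fibre $O$ over $\infty$. The number of pairs
formed by such an element and one of its fixed points is $|\overline G|-|O|$.
This forces $|O|=1$, so $\overline G$ is a group of translations. Hence $C_0$
has a quotient $x^p-x=\lambda u$, with $\lambda\in\fqb^\times$. Its pull-back
$x^p-x=\lambda F_v(t)$ is a quotient of $C_1$. But $\lambda F_v$ is
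Artin--Schreier equivalent to a polynomial of degree $\ell$, because
$d_1<\ell$. This pull-back thus has genus $(p-1)(\ell-1)/2$, which is too
large.
\end{proof}

\subsection{}

Let $\alpha$ be an element of degree $m$ over $\FF_q$, with minimal polynomial
$Q$. It is not a branch point of any of our covers, so it defines a Frobenius
class $\Fr(v,\alpha)$ in $W$.

Let $\mathcal E\subseteq W$ be the set of $w$ which map to a $d$-cycle in
$\mathfrak S_d$ and satisfy $w^d=1$. Suppose that
$\Fr(v,\alpha)\in\mathcal E$. Then $F_v-\alpha$ is irreducible over
$\FF_{q^m}$, so each of its roots $\theta$ generates $\FF_{q^{md}}$ over
$\FF_q$. Moreover, the points of $C$ above $\theta$ are rational over this
field. Thus
\begin{equation}
\label{good}
\Fr(v,\alpha)\in\mathcal E
\quad\Longrightarrow\quad
\text{$Q\circ F_v$ is a prime, completely split in $L$.}
\end{equation}

The set $\mathcal E$ has $(d-1)!\,|G|^{d-1}$ elements. It is contained in the
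coset $W^*$ of $W^0$ defined by $\nu=1$ and $\sgn=(-1)^{d-1}$, and its density
in this coset is $\omega=2|G^{\rm ab}|/(d|G|)$. The class function
\begin{equation*}
\phi=\mathbf 1_{\mathcal E}-\omega\,\mathbf 1_{W^*}
\end{equation*}
is bounded by $1$, and its sum over every coset of $W^0$ is zero. Write
$\phi_\alpha(v_1,v_2)=\phi(\Fr(v,\alpha))$. With $\EE$ denoting an average, set
\begin{equation*}
B(\alpha)=\EE_{v,v'\in V}\
\phi_\alpha(v_1,v_2)\,\phi_\alpha(v_1',v_2)\,
\phi_\alpha(v_1,v_2')\,\phi_\alpha(v_1',v_2').
\end{equation*}
This number is non-negative. Two applications of the Cauchy--Schwarz inequality
give
\begin{equation}
\label{box}
\big|\EE_{v\in V}\ \phi_\alpha(v)f_1(v_1)f_2(v_2)\big|
\leqslant B(\alpha)^{1/4}
\end{equation}
for all complex functions $f_1$, $f_2$ bounded by $1$.

\begin{lemm}
\label{rect}
The sum of $B(\alpha)$ over all $\alpha$ of degree $m$ is
$O(\delta q^{m-\delta})$.
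\end{lemm}

\begin{proof}
The pairs $(v,v')$ such that $v_i'$ is conjugate to $v_i$ for some $i$ form a
proportion $O(\delta q^{-\delta})$ of all pairs. Fix any other pair. Let
$\Gamma\subseteq W^4$ be the joint monodromy group over $\FF_{q^m}$ of the four
covers, ordered as in the definition of $B(\alpha)$.

The point $v_1$ is not a branch point of the second and fourth covers, and
$v_2$ is not a branch point of the third and fourth. The inertia groups at
$v_1$ and at $v_2$ thus generate subgroups
\begin{equation*}
\Delta_1\subseteq W\times1\times W\times1,
\qquad
\Delta_2\subseteq W\times W\times1\times1 .
\end{equation*}
By Lemma \ref{wreath}, both project onto $W^1$ in the first factor. By
\eqref{derived}, the geometric monodromy group contains
$[\Delta_1,\Delta_2]=W^0\times1\times1\times1$. Hence $\phi^{\otimes4}$ has
mean zero on every coset of the geometric monodromy group in $\Gamma$.

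Let $g_\Gamma$ be the genus of the joint Galois closure. By the effective
Chebotarev theorem (\cite{FJ} Proposition 6.4.8), the sum of $\phi^{\otimes4}$
over the Frobenius classes of the unramified points of $\FF_{q^m}$ is
$O(|\Gamma|(g_\Gamma+|\Gamma|)q^{m/2})$. The Galois closure is a compositum of
$4d$ copies of the function field of $C$, and its different divides the product
of their differents. This gives $g_\Gamma=O(d|\Gamma|)$. Since
$\log|\Gamma|=O(d\log d)=o(m)$, the sum is $O(q^{2m/3})$. The points of degree
less than $m$ contribute $O(q^{m/2})$, and the lemma follows.
\end{proof}

\subsection{}

We can now choose $\alpha$.

\begin{prop}
\label{alpha}
There is an $\alpha$ of degree $m$ over $\FF_q$ such that:
\begin{enumerate}
\item $\nu(\Fr(v,\alpha))=1$ for all $v\in V$,
\item $B(\alpha)^{1/4}\leqslant q^{-\delta/5}$,
\item if $p=2$, then $Q'(\alpha)\notin\FF_{q^2}$.
\end{enumerate}
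\end{prop}

\begin{proof}
Let $\ff_1$ be the characteristic polynomial of multiplication by $F_v$ on
$A/\ff$. It is independent of $v$ and has the same degree as $\ff$. Let $Q_0$
be the minimal polynomial of $\alpha$ over $\FF_{q_0}$. By the prime polynomial
theorem in arithmetic progressions (\cite{Rosen} Chapter 4), there are
$\gg q^m$ elements $\alpha$ of degree $m$ with $Q_0\equiv1 \bmod \ff_1$.

These elements satisfy (1). Indeed, up to inversion, $\nu(\Fr(v,\alpha))$ is
the Artin symbol of the ideal $(F_v-\alpha)$ of $\FF_{q^m}[t]$. This equals the
Artin symbol of its norm $(Q_0\circ F_v)$ in $\FF_{q_0}[t]$. We have
$Q_0\circ F_v\equiv1 \bmod \ff$, and at infinity
\begin{equation*}
Q_0\circ F_v=t^{dm/n_0}\big(1+O(t^{d_1-d})\big).
\end{equation*}
Since $|G|$ divides $m/n_0$ and $d-d_1\geqslant e_0$, the local symbol at
infinity is trivial. The reciprocity law gives (1).

Assume that $p=2$. Then $Q'$ is the square of a polynomial $D$ of degree less
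than $m/2$. If $Q'(\alpha)\in\FF_{q^2}$, then $D(\alpha)\in\FF_{q^2}$. As
$\alpha$ has degree $m/2$ over $\FF_{q^2}$, this forces $Q'$ to be constant.
Thus (3) fails for only $O(mq^{m/2})$ elements.

So (1) and (3) hold for $\gg q^m$ elements. By Lemma \ref{rect}, one of them
satisfies $B(\alpha)=O(\delta q^{-\delta})$, and this gives (2).
\end{proof}

\section{Non-automorphy}
\label{SEC4}

We fix an $\alpha$ as in Proposition \ref{alpha}. Set $\KK=\FF_{q^{m\delta}}$.
For a root $\beta$ of $M$, write $w_\beta=\alpha-F_v(\beta)$. We abbreviate
$w_{\beta_1}=\alpha-v_1$ to $w$. Since $m$ and $\delta$ are coprime, $Q$
remains irreducible over $\FF_{q^\delta}$, and the $w_\beta$ with
$M_1(\beta)=0$ are the conjugates of $w\in\KK$ over $\FF_{q^m}$. The other
$w_\beta$ do not depend on $v_1$.

\subsection{}

According to the three cases of Paragraph \ref{cases}, we set:
\begin{itemize}
\item[(a)] $\rho=r$, \ $j=2$ \ and \ $z=(2Q'(\alpha))^{-2}$,
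\item[(b)] $\rho=r$, \ $j=4$ \ and \ $z=Q'(\alpha)^{-2}$,
\item[(c)] $\rho=\sqrt r$, \ $j=2$ \ and \ $z=Q'(\alpha)^{-1}$.
\end{itemize}
For $v\in V$, define
\begin{equation*}
\Phi(v)=\Nm_{\FF_{q^m}/\FF_q}\prod_{F_v(\theta)=\alpha}
\Big(1-zT\frac{\rho(\theta)}{M(\theta)^j}\Big)\ \bmod T^{N+1}.
\end{equation*}
Suppose that $P=Q\circ F_v$ is a prime. As
$P'(\theta)=Q'(\alpha)F_v'(\theta)$, the class of $R_P$ is $\Phi(v)$ in cases
(a) and (b). In case (c), it is obtained by squaring the coefficients of
$\Phi(v)$, and this operation permutes $U$.

Assume that $j=2$, and set $\Lambda=\fqb[T]/T^{N+1}$. By Hensel's lemma, the
monic polynomial $M^2-zT\rho\in\Lambda[t]$ is a product of monic quadratic
polynomials $E_\beta$, indexed by the roots $\beta$ of $M$, with
$E_\beta\equiv(t-\beta)^2 \bmod T$. We write $\Nm_\beta$ for the norm from
$\Lambda[t]/E_\beta$ to $\Lambda$. Note that $E_{\beta_1}$ is defined over
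$\KK$.

\begin{lemm}
\label{split}
We have $\Phi(v)=\Phi_1(v_1)\Phi_2(v_2)$, for functions $\Phi_i:V_i\to U$ such
that:
\begin{itemize}
\item[(a)] $\Phi_1(v_1)=\Nm_{\KK/\FF_q}\Nm_{\beta_1}(1-M^2/w)$,
\item[(b)] $\Phi_1(v_1)=1+\Tr_{\KK/\FF_q}\big(z\rho'(\beta_1)/w\big)\,T$,
\item[(c)] $\Phi_1(v_1)=1+\Tr_{\KK/\FF_q}
\big(z^2\mu/w+z^2\rho(\beta_1)^2/w^2\big)\,T^2$, for a constant
$\mu\in\FF_{q^\delta}$.
\end{itemize}
\end{lemm}

\begin{proof}
In case (b), apply the residue theorem to $\rho\,dt/(M^2(F_v-\alpha))$, which
is regular at infinity. At a root $\beta$ of $M$, use the uniformizer $M$, for
which $dM=dt$ and $F_v-\alpha=w_\beta+O(M^2)$. We get
\begin{equation*}
\sum_{F_v(\theta)=\alpha}\frac{\rho(\theta)}{M(\theta)^4}
=\sum_{M(\beta)=0}\frac{\rho'(\beta)}{w_\beta},
\end{equation*}
which gives the result.

Now assume that $j=2$. By the symmetry of the resultant,
\begin{equation*}
\prod_{F_v(\theta)=\alpha}(M^2-zT\rho)(\theta)
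=\prod_{M(\beta)=0}\Nm_\beta(F_v-\alpha).
\end{equation*}
In $\Lambda[t]/E_\beta$ we have $(t-\beta)^\kappa=0$, and so
$F_v-\alpha=h(M)-w_\beta$. Dividing each side by its value at $T=0$, we obtain
\begin{equation*}
\prod_{F_v(\theta)=\alpha}\Big(1-zT\frac{\rho(\theta)}{M(\theta)^2}\Big)
=\prod_{M(\beta)=0}\Nm_\beta\big(1-h(M)/w_\beta\big).
\end{equation*}
This settles case (a).

In case (c), the elements $1$ and $M$ form a basis of $\Lambda[t]/E_\beta$. The
relation $M^2=zT\rho$ reads $M^2=b_0+b_1M$, with $b_0\equiv zT\rho(\beta)$ and
$b_1\equiv zT\rho'(\beta)$ mod $T^2$. Mod $T^3$, the element $M^2+M^3$ has
trace $b_1^2+b_0b_1$ and norm $b_0^2$. The factor attached to $\beta$ is
therefore
\begin{equation*}
1+z^2\Big(\frac{\rho'(\beta)^2+\rho(\beta)\rho'(\beta)}{w_\beta}
+\frac{\rho(\beta)^2}{w_\beta^2}\Big)T^2,
\end{equation*}
and the result follows.
\end{proof}

\subsection{}

The sign of Frobenius splits in the same way.

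\begin{lemm}
\label{sign}
We have $\sgn(\Fr(v,\alpha))=\epsilon_1(v_1)\epsilon_2(v_2)$, for functions
$\epsilon_i:V_i\to\{\pm1\}$ such that:
\begin{itemize}
\item if $p$ is odd, $\epsilon_1(v_1)$ is the value at $w$ of the quadratic
character of $\KK^\times$,
\item if $p=2$, then $\epsilon_1(v_1)=(-1)^{\Tr_{\KK/\FF_2}(1/w)}$.
\end{itemize}
\end{lemm}

\begin{proof}
If $p$ is odd, the sign is the quadratic character of the discriminant of
$F_v-\alpha$. This discriminant is $\prod_\beta w_\beta$, up to a factor
independent of $v$.

Assume that $p=2$, and let $\mathcal O$ be the ring of Witt vectors of
$\FF_{q^m}$. The sign is $1$ if and only if the discriminant of a monic lift of
$F_v-\alpha$ is a square in $\mathcal O$ (see \cite{Swan}). Lift $\alpha$ and
the coefficients of $g$ and $H_v$ to their Teichm\"uller representatives. Set
$\tilde M=t+\tilde g^2$ and $f=\tilde H_v^\kappa+h(\tilde M)-\tilde\alpha$.
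Since $8$ divides $\kappa$, we have
\begin{equation*}
f'\equiv\tilde M\cdot(3\tilde M+2)\cdot(1+2\tilde g\tilde g') \bmod 8 .
\end{equation*}
We compute the product of each of these three factors over the roots of $f$.

The first gives $\prod_\beta\tilde w_\beta\in\mathcal O^\times$. Here
$\tilde w_\beta=\tilde\alpha-\tilde H_v(\tilde\beta)^\kappa$, and
$\tilde\beta$ is the root of $\tilde M$ which lifts $\beta$.

At the root of $3\tilde M+2$ which lifts $\beta$, the value of
$\tilde H_v^\kappa$ is congruent to $\tilde H_v(\tilde\beta)^\kappa$ mod $8$,
and that of $h(\tilde M)$ is $4/27$. So the second factor gives
$3^d\prod_\beta(\tilde w_\beta-4)$ mod $8$.

Mod $8$, the third gives a symmetric polynomial of degree less than $2\deg M$
in the roots of $f$. We have $\deg(f-t^d)<d-2\deg M$, because
$\ell>8\deg(M\ff)$. The first $2\deg M$ elementary symmetric functions of the
roots thus vanish, and this contribution is independent of $v$.

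Up to squares and a factor independent of $v$, the discriminant of $f$ is
therefore $1+4\sum_\beta1/\tilde w_\beta$. The lemma follows, since $1+4x$ is a
square in $\mathcal O$ if and only if the reduction of $x$ has trace $0$ in
$\FF_2$.
\end{proof}

\subsection{}

We will use Weil's theorem in the following form (see \cite{Rosen} Chapter 4).
If $\chi'$ is a non-trivial Dirichlet character of $\FF_{q^\delta}[u]$ whose
modulus has degree $n$, then
\begin{equation}
\label{weil}
\Big|\sum_{v_1\in\FF_{q^\delta}}\chi'(u-v_1)\Big|\leqslant(n-1)\,q^{\delta/2}.
\end{equation}

\begin{prop}
\label{equi}
The pair $(\Phi_1,\epsilon_1)$ takes each value in $U\times\{\pm1\}$ on a
proportion $1/(2|U|)+o(1)$ of $V_1$, as $m$ tends to infinity.
\end{prop}

\begin{proof}
Let $\chi$ be a character of $U$ and let $i\in\{0,1\}$, with
$(\chi,i)\neq(1,0)$. We will show that
\begin{equation}
\label{dirichlet}
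\chi(\Phi_1(v_1))\,\epsilon_1(v_1)^i=\chi'(u-v_1)
\end{equation}
for a non-trivial Dirichlet character $\chi'$ of $\FF_{q^\delta}[u]$ mod
$Q^{N+1}$. By \eqref{weil}, the average of \eqref{dirichlet} over $V_1$ is then
$O(mq^{-\delta/2})=o(1)$, and the proposition follows by orthogonality.

Consider case (a). Identify $\FF_{q^\delta}[u]/Q^{N+1}$ with $\KK[x]/x^{N+1}$
by setting $u=\alpha-x$, so that $u-v_1$ becomes $w-x$. On the units of this
ring, define a homomorphism to $1+T\KK[T]/T^{N+1}$ by
\begin{equation*}
\varphi(f)=\Nm_{\beta_1}\big(f(M^2)/f(0)\big).
\end{equation*}
It is well defined, because $M^2=zT\rho$ mod $E_{\beta_1}$. For $y\in\KK$ and
$1\leqslant n\leqslant N$, we have
\begin{equation*}
\varphi(1+yx^n)\equiv1+2y\,(z\rho(\beta_1))^n\,T^n \bmod T^{n+1}.
\end{equation*}
Since $\rho(\beta_1)\ne0$, the restriction of $\varphi$ to the units with
$f(0)=1$ is surjective. The norm from $1+T\KK[T]/T^{N+1}$ to $U$ is surjective
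as well. Let $\chi'(f)$ be the product of $\chi(\Nm_{\KK/\FF_q}\varphi(f))$ and
the $i$th power of the quadratic character of $f(0)$. This character is
non-trivial, and it satisfies \eqref{dirichlet} by Lemmas \ref{split} and
\ref{sign}.

Now assume that $p=2$. Write $\chi(1+yT^N)=(-1)^{\Tr_{\FF_q/\FF_2}(\xi^2y)}$
with $\xi\in\FF_q$. The absolute trace is invariant under squaring. By Lemmas
\ref{split} and \ref{sign}, the left hand side of \eqref{dirichlet} is thus
$(-1)^{\Tr_{\KK/\FF_2}(\eta/w)}$, where
\begin{equation*}
\eta=
\begin{cases}
\xi^2\rho'(\beta_1)\,z+i & \text{in case (b),}\\
\xi^2\mu\,z^2+\xi\rho(\beta_1)\,z+i & \text{in case (c).}
\end{cases}
\end{equation*}
We claim that $\eta\neq0$. This is clear if $\xi=0$. Otherwise, note that
$\rho(\beta_1)\ne0$, and that $\rho'(\beta_1)\neq0$ in case (b), since $r$ is
then not a square. If $\eta$ were zero, $z$ would have degree at most $2$ over
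$\FF_{q^\delta}$. It would then lie in
$\FF_{q^{2\delta}}\cap\FF_{q^m}=\FF_{q^2}$, contradicting Proposition
\ref{alpha}(3). We may therefore take
$\chi'(f)=(-1)^{\Tr_{\KK/\FF_2}(\eta f'(\alpha)/f(\alpha))}$, which is a
non-trivial character mod $Q^2$.
\end{proof}

\subsection{}

We now prove Theorem \ref{CHEB}. By \eqref{good}, it suffices to show that, for
each $R\in U$ and each large $m$, there is a $v\in V$ with
$\Fr(v,\alpha)\in\mathcal E$ and $\Phi(v)=R$. The primes so obtained have
degree $md$, so there are infinitely many of them.

By the definition of $\phi$, the proportion of such $v$ is
\begin{equation}
\label{count}
\omega\cdot\EE_{v}\big[\mathbf 1_{W^*}(\Fr(v,\alpha))\,
\mathbf 1_{\Phi(v)=R}\big]
+\EE_{v}\big[\phi_\alpha(v)\,\mathbf 1_{\Phi(v)=R}\big].
\end{equation}
By Proposition \ref{alpha}(1), the class $\Fr(v,\alpha)$ lies in $W^*$ if and
only if its sign is $(-1)^{d-1}$. For a fixed $v_2$, the conditions in the
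first average thus amount to prescribing $(\Phi_1(v_1),\epsilon_1(v_1))$. By
Proposition \ref{equi}, the first term of \eqref{count} is
\begin{equation*}
\omega\Big(\frac1{2|U|}+o(1)\Big)\gg\frac1{\log^2m}.
\end{equation*}
For the second term, Lemma \ref{split} gives
\begin{equation*}
\mathbf 1_{\Phi(v)=R}=\frac1{|U|}\sum_\chi
\chi(R)^{-1}\,\chi(\Phi_1(v_1))\,\chi(\Phi_2(v_2)),
\end{equation*}
where $\chi$ runs over the characters of $U$. By \eqref{box} and Proposition
\ref{alpha}(2), this term is at most $q^{-\delta/5}$ in absolute value. Since
$\delta\geqslant\log^2m$, the sum \eqref{count} is positive for large $m$.
Theorem \ref{CHEB} is proved.

\subsection{}
\label{end}

It remains to deduce the two theorems on Kloosterman sums.

\begin{proof}[Proof of Theorem \ref{MAIN}]
Let $L$ be given by Proposition \ref{rigid}. If the first alternative of that
proposition holds, we are done, since the $S(a,b;P)$ are algebraic integers.
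Assume that the second one holds.

Take $N=1$ if $p$ is odd, and choose $y\in\FF_q$ with trace $1$ in $\FF_p$.
Apply Theorem \ref{CHEB} with $R=1$ and with $R=1+yT^N$. This gives two
infinite sets of primes which are completely split in $L$. By \eqref{dict} and
Lemma \ref{cong}, if $P_1$ and $P_2$ are primes of large degree taken from the
first and second set respectively, then
\begin{equation*}
S(a,b;P_1)\not\equiv S(a,b;P_2) \bmod \cc .
\end{equation*}
But $c\,\lambda_\Pi(P_1)\equiv c\,\lambda_\Pi(P_2) \bmod \cc$. The congruence
$S(a,b;P)\equiv c\,\lambda_\Pi(P)$ thus fails at $P_1$ or at $P_2$, and hence
for infinitely many primes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DENSE}]
Choose $N$ as in Lemma \ref{cont}, and apply Theorem \ref{CHEB} with $R=R_y$.
All but finitely many of the primes obtained have degree at least $K$. For
these, \eqref{dict} and Lemma \ref{cont} give
$S(a,b;P)\equiv\Kl_\FF(y) \bmod p^K$.
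\end{proof}

\end{document}
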